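# A short proof of the Alon–Krivelevich theorem on divisible subdivisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alon and Krivelevich proved that every sufficiently large complete minor contains a subdivision of any given graph of maximum degree at most 3 in which all path lengths are divisible by a given integer $q$. We give a half-page proof that uses the pigeonhole principle once and Ramsey's theorem once. A second, independent argument shows that a complete minor of order $3qm+8n$ suffices for a graph with $n$ vertices and $m$ edges. This improves the bound $7qm+8n+14q$ of Das, Draganić and Steiner.

## 1. Introduction

A graph is a *$K_f$-minor* if its vertex set is partitioned into $f$ *branch sets*, each inducing a connected subgraph, with an edge between every two of them. A graph is *subcubic* if its maximum degree is at most 3. A subdivision of $H$ is *$q$-divisible* if every edge of $H$ is replaced by a path whose length is divisible by $q$.

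**Theorem 1** (Alon and Krivelevich [1]). *For every subcubic graph $H$ and every positive integer $q$ there is an $f$ such that every $K_f$-minor contains a $q$-divisible subdivision of $H$.*

### Previous work

We know of two earlier proofs.

- The original proof [1] rests on a lemma about $\mathbb Z_q$-weighted trees. The lemma finds many leaves such that any three are joined to a common vertex by disjoint paths of one fixed weight $a$. It is proved by a case distinction on the maximum degree, a counting argument and three uses of the pigeonhole principle. It is then applied in many branch sets, a further pigeonhole step makes the values of $a$ agree, and Ramsey's theorem finishes the proof.
- Das, Draganić and Steiner [4] showed, in a 19-page paper, that $f=7qm+8n+14q$ suffices when $H$ has $n$ vertices and $m$ edges. This is the best earlier bound we know. It is optimal up to a constant factor, since $f\ge (q-1)m+n$ is necessary. Their proof develops reduced minors, permissible cycles, connectors and minors restricted to a subgroup.

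There are also results on special cases. Thomassen [8] showed that every sufficiently large wall contains a large wall whose subdivided edges all have length divisible by $q$, which gives Theorem 1 for planar $H$. Hou and Wang [6] obtained the bound $(2q-1)m+2n+4q-1$ when the host graph is a subdivision of $K_f$.

### What is new

Our main contribution is the proof of Theorem 1 in Section 2. The new idea is to put all branch vertices of the subdivision on **a single path**. Three points on a path already act as a vertex of degree three: from the middle point one can go left, go right, or leave the path at once. One pigeonhole step along the path makes all these moves cost $0$ modulo $q$, for all vertices simultaneously.

This removes the tree lemma, the auxiliary weights and the residue $a$ of [1]. The proof has no lemmas, cases or induction. From [1] we keep the use of spare branch sets for routing, and the use of Ramsey's theorem to get $q$ consecutive pieces of equal length modulo $q$. Pigeonholing positions along a path is a standard device, used in both [1] and [8].

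Section 3 is not needed for Theorem 1. It shows that the linear bound also has a short proof, which quotes no outside result and gives a better constant.

**Theorem 2.** *If $H$ is subcubic with $n$ vertices and $m$ edges, then every $K_{3qm+8n}$-minor contains a $q$-divisible subdivision of $H$.*

## 2. Proof of Theorem 1

We use Ramsey's theorem in its ordinary form: for all $q$ and $t$ there is a number $R_q(t)$ such that, whenever the pairs of an $R_q(t)$-element set are coloured with $q$ colours, some $t$ elements have all their pairs of one colour.

Let $H'$ be obtained from $H$ by replacing each edge by a path with $q$ edges. It suffices to find a subdivision of $H'$ whose paths all have the same length $b$ modulo $q$. Each edge of $H$ then corresponds to a path of length $qb\equiv 0 \pmod q$.

Put $h=|V(H')|$ and $N=qR_q(3h)$. Let $G$ be a $K_{2N}$-minor, with branch sets $X_1,\dots,X_N,Y_1,\dots,Y_N$.

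**Step 1: one path.** Take a path $P$ that runs through $X_1,\dots,X_N$ in turn and meets no other branch set. Let $Z_i$ consist of $Y_i$ and the vertices of a shortest path from $Y_i$ to $P$ in $G[X_i\cup Y_i]$. The sets $Z_i$ are disjoint, connected and pairwise adjacent, and each meets $P$ in exactly one vertex $p_i$. For each pair $\{i,j\}$, fix a path $Q_{ij}$ between $p_i$ and $p_j$ in $G[Z_i\cup Z_j]$.

**Step 2: equal residues.** By the pigeonhole principle, we can keep $R_q(3h)$ of the points $p_i$ so that their distances from one another along $P$ are divisible by $q$. By Ramsey's theorem, we can keep $3h$ of these so that all the paths $Q_{ij}$ between them have the same length $b$ modulo $q$.

**Step 3: the subdivision.** Split the $3h$ points into $h$ consecutive triples along $P$, one for each vertex of $H'$. Represent each vertex by the middle point of its triple. For each edge $uv$ of $H'$ in turn, choose a point $p_i$ in the triple of $u$ and a point $p_j$ in the triple of $v$, neither chosen for an earlier edge. This is possible because $H'$ is subcubic. Represent $uv$ by $Q_{ij}$, extended along $P$ at each end to the middle point of the triple.

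The chosen paths $Q_{ij}$ meet $P$ only in their ends, and they are disjoint because no index is chosen twice. Different triples span disjoint subpaths of $P$, and the extensions within one triple share only its middle point. We have therefore built a subdivision of $H'$. Every extension has length divisible by $q$, so every path of this subdivision has length $b$ modulo $q$. ∎

*Remark.* The same proof works when the edges of $G$ have weights in a finite abelian group of order $q$. Reading "weight" for "length", it gives a subdivision of $H$ in which every path has weight zero.

## 3. A linear bound

The plan is that of [4]: reserve one connector for each edge of $H$, pass to a subgroup when a connector cannot be enlarged, and choose the branch vertices last. Growing a set of residues by detours goes back to [1]. The descent when the growth stops, and its accounting, follow ideas in [2, 6, 7].

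What is new here is a potential defined on *ordered pairs* of branch sets. A connector that cannot be enlarged supplies this potential directly, which replaces the analysis of reduced minors and permissible cycles in [4].

### Routes and connectors

Let $G$ be a $K_f$-minor with branch sets $X_1,\dots,X_f$. By deleting edges, we may assume that each $X_a$ induces a tree and that exactly one edge joins any two branch sets. Write $[ab]$ for the end in $X_b$ of the edge between $X_a$ and $X_b$. All lengths are taken in $\mathbb Z_q$.

A *route* is a sequence $\rho=a_0a_1\dots a_k$ of distinct indices, with $k\ge1$. Its *first pair* is $a_0a_1$ and its *last pair* is $a_{k-1}a_k$. It determines a unique path from $[a_0a_1]$ to $[a_{k-1}a_k]$ that visits $X_{a_1},\dots,X_{a_k}$ in turn. The length $\ell(\rho)$ of this path satisfies

$$\ell(\rho)=\sum_{i=1}^{k-1}\ell(a_{i-1}a_ia_{i+1}).\tag{1}$$

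Let $B$ be a subgroup of $\mathbb Z_q$. A set $U$ of indices is *$B$-balanced* if there is a $\mathbb Z_q$-valued function $\varphi$ on its ordered pairs of distinct elements such that

$$\ell(abc)\equiv\varphi(bc)-\varphi(ab)\pmod B\qquad\text{for all distinct }a,b,c\in U.\tag{2}$$

Every set is $\mathbb Z_q$-balanced, and subsets of $B$-balanced sets are $B$-balanced. In a $B$-balanced set the sum (1) telescopes. So *the length of a route modulo $B$ depends only on its first and last pairs*.

A *connector* is a nonempty family of routes with a common first pair and a common last pair. It is a *$B$-connector* if the lengths of its routes form a coset of $B$.

**Lemma 3.** *Let $U$ be $B$-balanced, with $|U|\ge 3|B|$. Then there are a subgroup $C\le B$ and a $C$-balanced set $U'\subseteq U$ such that $|U\setminus U'|\le 3(|B|-|C|)$ and $U'$ contains a $C$-connector that uses fewer than $3|C|$ indices.*

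*Proof.* We use induction on $|B|$. For a connector in $U$, let $W$ be the set of indices it uses and $S$ its set of lengths. Choose a connector with $|W|<3|S|$ and, subject to this, with $|S|$ as large as possible. A single route $ab$ satisfies the inequality, so there is such a connector.

The set $S$ lies in a coset of $B$. If it is the whole coset, as it must be when $|B|=1$, take $C=B$ and $U'=U$.

Otherwise let $D=\{g\in\mathbb Z_q:S+g=S\}$, a subgroup of $B$. The set $S$ is a union of cosets of $D$ and a proper subset of a coset of $B$. Hence $|S|\le |B|-|D|$. In particular,

$$|D|<|B|\qquad\text{and}\qquad |W|<3(|B|-|D|).$$

Let $cd$ be the last pair of the connector, and let $x,y,z\in U\setminus W$ be distinct. Extend each route in two ways, by $yz$ and by $xyz$. This gives a connector on $|W|+3$ indices whose set of lengths is

$$\bigl(S+\ell(cdyz)\bigr)\cup\bigl(S+\ell(cdxy)+\ell(xyz)\bigr).$$

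By the maximality of $|S|$, these two translates of $S$ coincide. Thus

$$\ell(xyz)\equiv \ell(cdyz)-\ell(cdxy)\pmod D.$$

So $U\setminus W$ is $D$-balanced, with $\varphi(xy)=\ell(cdxy)$. It has at least $3|D|$ elements, and the induction hypothesis applied to it gives $C$ and $U'$. Finally,

$$|U\setminus U'|\le |W|+3(|D|-|C|)\le 3(|B|-|C|).\qquad ∎$$

### Proof of Theorem 2

Let $f=3qm+8n$.

**Connectors.** Start with $V_0=\{1,\dots,f\}$ and $B_0=\mathbb Z_q$. For $k=1,\dots,m$, apply Lemma 3 to $V_{k-1}$ and $B_{k-1}$. This gives a subgroup $B_k\le B_{k-1}$, a $B_k$-balanced set $U_k\subseteq V_{k-1}$ and a $B_k$-connector $\mathcal C_k$ in $U_k$. Let $V_k$ be the set of indices in $U_k$ not used by $\mathcal C_k$.

Round $k$ loses at most $3(|B_{k-1}|-|B_k|)+3|B_k|\le 3q$ indices. So the lemma applies in every round, and $|V_m|\ge 8n$. The set $V_m$ is $B_m$-balanced; fix a function $\varphi$ for it as in (2).

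**Branch vertices.** In this part, congruences are modulo $B_m$. Choose $2n$ disjoint quadruples $(x;a_1,a_2,a_3)$ in $V_m$. Call $x$ a *hub* and $a_1,a_2,a_3$ its *arms*.

The tree on $X_x$ has a vertex $z_x$ joined to $[a_1x]$, $[a_2x]$ and $[a_3x]$ by three paths, possibly trivial, that pairwise share only $z_x$. Let $t_1,t_2,t_3$ be their lengths. For $i\ne j$ we have $\ell(a_ixa_j)=t_i+t_j+1$, so (2) gives

$$\varphi(a_ix)+t_i\equiv\varphi(xa_j)-t_j-1\qquad(i\neq j).$$

These six congruences link the three left-hand sides and the three right-hand sides in a single 6-cycle. Hence all six quantities have a common value $\psi(x)\in\mathbb Z_q/B_m$.

Let $x,y$ be distinct hubs, let $a$ be an arm of $x$, and let $b$ be an arm of $y$. The path of any route $xa\dots by$ extends through $X_x$ and $X_y$ to a path $L(xa\dots by)$ from $z_x$ to $z_y$. Let $t$ be the distance in $X_x$ from $z_x$ to $[ax]$, and $t'$ the distance in $X_y$ from $z_y$ to $[by]$. Then $L(xaby)$ has length

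$$t+1+\ell(xaby)+t'\equiv\bigl(\varphi(by)+t'\bigr)-\bigl(\varphi(xa)-t-1\bigr)\equiv\psi(y)-\psi(x).$$

The same path read backwards is $L(ybax)$, so $2(\psi(y)-\psi(x))\equiv0$. The equation $2g=0$ has at most two solutions in a cyclic group, so $\psi$ takes at most two values. Choose $n$ hubs with the same value of $\psi$, and identify them with the vertices of $H$. At each of these hubs, give each incident edge of $H$ its own arm.

**Edges.** Let the $k$th edge of $H$ be $xy$, with arms $a$ and $b$. The length of $L(xaby)$ lies in $B_m$, and hence in $B_k$.

For $\rho\in\mathcal C_k$, the routes $xa\rho by$ and $xaby$ lie in the $B_k$-balanced set $U_k$ and have the same first and last pairs. So the length of $L(xa\rho by)$ also lies in $B_k$. By (1), this length equals $\ell(\rho)$ plus a term independent of $\rho$. As $\rho$ ranges over $\mathcal C_k$, it therefore takes $|B_k|$ different values, all in $B_k$. One of these values is $0$. Represent $xy$ by the corresponding path.

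Different edges use different arms and disjoint connectors, and inside the branch set of a hub $x$ their paths share only $z_x$. The $m$ paths therefore form a $q$-divisible subdivision of $H$. ∎

### Cycles

Alon and Krivelevich [1, Theorem 2] also proved that a complete minor of order $O(q\log q)$ contains a cycle of length divisible by $q$, and that an order less than $4q$ suffices for prime $q$. Lemma 3 gives both statements at once. We claim no record here, since the results of [3, 5], combined with the reduction in [1], give $(2+o(1))q$.

**Corollary 4.** *Every $K_{3q}$-minor contains a cycle of length divisible by $q$.*

*Proof.* Apply Lemma 3 to the set of all $3q$ indices, with $B=\mathbb Z_q$. Since $|U'|\ge3|C|$, some $x\in U'$ is not used by the $C$-connector. For each route $\rho$ of the connector, the cyclic sequence $\rho x$ determines a cycle in $G$. Summing (2) around this sequence shows that the length of the cycle lies in $C$. This length is $\ell(\rho)$ plus a term independent of $\rho$, so it takes every value in $C$, including $0$. ∎

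## References

[1] N. Alon and M. Krivelevich, *Divisible subdivisions*, J. Graph Theory 98 (2021), 623–629. arXiv:2012.05112.

[2] B. A. Berendsohn, S. Boyadzhiyska and L. Kozma, *Fixed-point cycles and EFX allocations*, arXiv:2201.08753.

[3] R. Campbell, J. P. Gollin, K. Hendrey and R. Steiner, *Optimal bounds for zero-sum cycles. I. Odd order*, arXiv:2406.19855.

[4] S. Das, N. Draganić and R. Steiner, *Tight bounds for divisible subdivisions*, J. Combin. Theory Ser. B 165 (2024), 1–19. arXiv:2111.05723.

[5] A. A. Diwan, *Cycles of weight divisible by $k$*, arXiv:2407.01198.

[6] X. Hou and X. Wang, *Divisible subdivisions of graphs in subdivisions of complete graphs*, arXiv:2510.05697.

[7] T. Mészáros and R. Steiner, *Zero sum cycles in complete digraphs*, arXiv:2103.04359.

[8] C. Thomassen, *On the presence of disjoint subgraphs of a specified type*, J. Graph Theory 12 (1988), 101–111.
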